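\documentclass[letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\PP{\mathbb P}
\def\ZZ{\mathcal Z}
\def\SP#1#2{SP^{#2}(#1)}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Maximal resolutions of symmetric products]{Maximal resolutions of symmetric products\\of real varieties}
\author{Claude}
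\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let \(X\) be a smooth projective real variety of dimension at least two that has real points.
  We show that some symmetric product \(\SP{X}{k}\) with \(k\ge2\) can be resolved by an M-variety
  if and only if some Hilbert scheme \(X^{[k]}\) with \(k\ge2\) is an M-variety,
  and that it suffices to test \(k=2\).
  In the absence of \(2\)-torsion we determine when this happens:
  \(X\) must be maximal and satisfy the equation defining conjugation spaces
  up to a shift by one degree.
  For maximal \(X\) without \(2\)-torsion we also compute the Smith--Thom deficiency
  of the Hilbert square and the Hilbert cube.
  This settles in all dimensions a problem studied by Kharlamov--R\u asdeaconu and by Fu.
\end{abstract}

\maketitle

\section{Statement of the results}

By a real variety we mean a quasi-projective variety \(X\) defined over \(\R\).
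We identify it with its space of complex points, on which the group \(C=\{1,\tau\}\) acts by conjugation.
Cohomology has coefficients in \(\Z_{2}=\Z/2\) unless we say otherwise, and \(b(X)=\dim H^{*}(X)\).
By the Smith--Thom inequality, the deficiency
\begin{equation}
  \delta(X)=b(X)-b(X^{\tau})
\end{equation}
is non-negative. If it is zero, \(X\) is said to be maximal, or an M-variety.

For a subgroup \(\Gamma\subset S_{k}\), let \(X^{\Gamma}=X^{k}/\Gamma\) be the \(\Gamma\)-product of \(X\);
the case \(\Gamma=S_{k}\) gives the symmetric product \(\SP{X}{k}\).
Extending work of Biswas--D'Mello~\cite{BD} on curves,
Franz~\cite{Franz} proved that \(X^{\Gamma}\) is maximal whenever \(X\) is.
If \(\dim X\ge2\) and \(\Gamma\ne1\), however, these M-varieties are singular,
while the main interest lies in smooth ones.
Can the singularities be resolved without losing maximality?

The first case is the Hilbert square \(X^{[2]}\), which resolves \(\SP{X}{2}\) for smooth \(X\).
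Kharlamov--R\u asdeaconu discovered that it need not be maximal.
They treated surfaces~\cite{KR1}, complete intersections~\cite{KR2}
and Kalinin effective varieties~\cite{KR3}.
For general M-varieties without \(2\)-torsion they recently expressed \(\delta(X^{[2]})\)
through the rank of a Mayer--Vietoris map and obtained lower bounds by estimating this rank~\cite{KR4}.
Fu~\cite{Fu} showed that, in the presence of real points,
maximality of \(X^{[2]}\) implies that of \(X\) and \(X^{[3]}\).
Higher Hilbert schemes \(X^{[k]}\) of surfaces without odd cohomology
are treated in~\cite{Fu} and by Billi--Fu--Grossi--Kharlamov~\cite{BFGK}.

We show that one and the same obstruction governs all dimensions, all numbers of points
and all resolutions, and we compute it.
From now on, \(X\) is a connected smooth projective real variety of dimension \(n\ge1\)
with real locus \(F=X^{\tau}\ne\emptyset\).
A resolution is a real birational morphism from a smooth projective real variety,
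and \(2\)-torsion refers to \(H^{*}(X;\Z)\).

Write \(H^{*}(BC)=\Z_{2}[u]\), so that the Borel equivariant cohomology of \(F\) is \(H_{C}^{*}(F)=H^{*}(F)[u]\).
For \(y\in H^{a}(F)\) set
\begin{equation}
  \St(y)=\sum_{i=0}^{a}\Sq^{i}(y)\,u^{a-i}\in H_{C}^{2a}(F).
\end{equation}

\begin{theorem}
  \label{thm:main}
  Let \(n\ge2\). The following are equivalent:
  \begin{enumerate}
  \item \label{c:square} \(X^{[2]}\) is maximal.
  \item \label{c:cube} \(X^{[3]}\) is maximal.
  \item \label{c:hilb} The possibly singular Hilbert scheme \(X^{[k]}\) is maximal for some \(k\ge2\).
  \item \label{c:res} For some \(k\ge2\) and some \(\Gamma\subset S_{k}\) containing a transposition,
    \(X^{\Gamma}\) has a maximal resolution.
  \end{enumerate}
  If \(X\) has no \(2\)-torsion, these conditions are also equivalent to:
  \begin{enumerate}
  \setcounter{enumi}{4}
  \item \label{c:level} \(X\) is maximal, and for all \(a\) and all \(y\in H^{a}(F)\)
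    the class \(u\St(y)\) is the restriction of a class in \(H_{C}^{2a+1}(X)\).
  \end{enumerate}
\end{theorem}

If one drops the factor \(u\) in condition~\eqref{c:level}, one obtains exactly
the conjugation spaces of Hausmann--Holm--Puppe~\cite{HHP}, by a theorem of Franz--Puppe~\cite{FP}.
Grassmannians and smooth projective toric varieties with their standard real structures are examples.

To state a quantitative version, we compare two submodules of \(H^{*}(F)[u]\).
Let \(L\) be the image of the restriction map \(H_{C}^{*}(X)\to H_{C}^{*}(F)\),
and let \(R\) be the \(\Z_{2}[u]\)-span of the classes \(\St(y)\).
The latter is the Singer construction on \(H^{*}(F)\), see~\cite{LZ}.
By Lemma~\ref{lem:exponents}, there are a homogeneous basis \(r_{1},\dots,r_{f}\) of \(R\), where \(f=b(F)\),
and integers \(m_{1},\dots,m_{f}\) such that
\begin{equation}
  \label{eq:basis}
  u^{m_{1}}r_{1},\dots,u^{m_{f}}r_{f}\quad\text{is a basis of \(L\).}
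\end{equation}
We call the \(m_{i}\) the \emph{exponents} of \(X\) and \(\max|m_{i}|\) its \emph{level}.
We will see that condition~\eqref{c:level} means that \(X\) is maximal of level at most one.

\begin{theorem}
  \label{thm:deficiency}
  Let \(X\) be maximal and \(n\ge2\).
  \begin{enumerate}
  \item \label{d:square} If \(X\) has no \(2\)-torsion, then
    \begin{equation*}
      \delta(X^{[2]})=\sum_{i}|m_{i}|-\dim H^{\mathrm{odd}}(X)=2\sum_{i}\bigl\lfloor|m_{i}|/2\bigr\rfloor.
    \end{equation*}
  \item \label{d:cube} One has \(\delta(X^{[3]})=b(X)\,\delta(X^{[2]})\).
  \item \label{d:res} Let \(W\) be a Hilbert scheme \(X^{[k]}\) with \(k\ge2\), or a resolution of \(X^{\Gamma}\)
    where \(\Gamma\) contains a transposition. Then \(\delta(W)\ge\delta(X^{[2]})\).
  \end{enumerate}
\end{theorem}

For \(n\ge3\) the Hilbert schemes \(X^{[k]}\) with \(k\ge4\) are singular,
so the first two parts cover all smooth ones with \(k\ge2\).
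The first part rests on the following formula, which needs neither maximality nor a hypothesis on torsion.
We write \(P\) for Poincar\'e polynomials and \(T\) for the \(\Z_{2}[u]\)-torsion submodule of \(H_{C}^{*}(X)\),
and we set
\begin{equation}
  2a_{i}=\deg r_{i},\qquad p_{i}=2a_{i}+m_{i}.
\end{equation}

\begin{proposition}
  \label{prop:betti}
  The real locus of \(X^{[2]}\) has the Poincar\'e polynomial
  \begin{equation*}
    P_{T}(t)+\frac{P_{F}(t)^{2}-P_{F}(t^{2})}{2}
    +\sum_{i}\frac{t^{\max(p_{i},2a_{i})}-t^{a_{i}+n}+t^{a_{i}+1}-t^{\min(p_{i},2a_{i})+1}}{1-t}.
  \end{equation*}
  In particular, its Betti sum is \(\dim T+\binom{f}{2}+nf-\sum_{i}|m_{i}|\).
\end{proposition}

One consequence is an obstruction that depends only on the complex variety.

\begin{corollary}
  \label{cor:hodge}
  Let \(n\ge2\), let \(X\) have no \(2\)-torsion, and let \(W\) be as in Theorem~\ref{thm:deficiency}\,\eqref{d:res}.
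  Let \(h\) be the sum of the Hodge numbers \(h^{p,q}(X)\) with \(p\ne q\) and \(p+q\) even.
  If \(h\ne0\), then \(W\) is not maximal. If \(X\) is maximal, then \(\delta(W)\ge h\).
\end{corollary}

In many cases the criterion takes a familiar form.

\begin{corollary}
  \label{cor:cases}
  Let \(n\ge2\), and let \(X\) be maximal and without \(2\)-torsion.
  \begin{enumerate}
  \item \label{e:even} If \(H^{\mathrm{odd}}(X)=0\), then \(X^{[2]}\) is maximal if and only if \(X\) is a conjugation space.
  \item \label{e:product} If \(X\) is a product of real varieties, then \(X^{[2]}\) is maximal if and only if
    one factor has level at most one and all others are conjugation spaces.
  \item \label{e:three} If \(n=3\) and \(H^{1}(X)=0\), then \(X^{[2]}\) is maximal if and only if
    \(F\) is connected and \(\tau^{*}=-1\) on \(H^{2}(X;\Q)\).
  \end{enumerate}
\end{corollary}

Certain products of a surface with a curve or another surface
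were shown to have non-maximal Hilbert square in~\cite[Thm.~1.3]{KR4}.

\begin{example}
  \label{ex:abelian}
  Curves have level at most one. Hence the product of an M-curve
  with a Grassmannian has maximal Hilbert square and cube.
  On the other hand, a maximal abelian variety \(X\) of dimension \(n\ge2\) satisfies
  \begin{equation}
    \delta(X^{[2]})=n\binom{2n}{n}-2^{2n-1}.
  \end{equation}
  It was proved in~\cite[Thm.~1.2]{KR4} that this deficiency is positive and grows exponentially.
\end{example}

No obstruction appears if the singularities of \(\SP{X}{k}\) are removed instead of resolved.
The following result is due to Demory~\cite{Demory} for curves.
In general it follows by adapting the argument of~\cite{Franz}.

\begin{proposition}
  \label{prop:conf}
  If \(X\) is maximal, then for every \(k\) the space \(B_{k}(X)\) of \(k\)-element subsets of \(X\) is maximal.
\end{proposition}

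Our results leave two points open.
We have no substitute for condition~\eqref{c:level} in the presence of \(2\)-torsion.
Also, Theorem~\ref{thm:main} does not produce maximal resolutions for more than three points.

\begin{question}
  If \(X^{[2]}\) is maximal, does \(\SP{X}{k}\) have a maximal resolution for every \(k\ge4\)?
\end{question}

\section{Proofs}

We first compute the cohomology of the real locus of \(X^{[2]}\).
Afterwards we use algebraic correspondences to compare \(X^{[2]}\) with other resolutions.
We abbreviate \(H=H^{*}(F)[u]\).

Let \(Z\) be a finite \(C\)-CW complex, for instance a projective real variety.
By the localization theorem~\cite[Ch.~III]{tD}, the map \(H_{C}^{*}(Z)\to H_{C}^{*}(Z^{\tau})\)
becomes bijective after inverting \(u\). Its kernel is therefore the torsion submodule,
and \(H_{C}^{*}(Z)\) has rank \(b(Z^{\tau})\).
Suppose that the torsion submodule has \(s\) cyclic summands. In the Gysin sequence
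\begin{equation}
  \dots\to H_{C}^{*-1}(Z)\xrightarrow{\;u\;}H_{C}^{*}(Z)\to H^{*}(Z)\to H_{C}^{*}(Z)\xrightarrow{\;u\;}\dots
\end{equation}
the kernel and cokernel of \(u\) then have dimension \(s\) and \(b(Z^{\tau})+s\), respectively. Hence
\begin{equation}
  \label{eq:coker}
  \delta(Z)=2s=2\dim\coker\bigl(H_{C}^{*}(Z)\to H^{*}(Z)\bigr).
\end{equation}
The same holds for pairs.
In particular, if \(X\) is maximal, then \(H_{C}^{*}(X)=L\) and \(H^{*}(X)=L/uL\).

\begin{lemma}
  \label{lem:exponents}
  A basis as in~\eqref{eq:basis} exists, and the exponents are unique up to order.
  The numbers \(a_{i}\) are the degrees of a homogeneous basis of \(H^{*}(F)\).
\end{lemma}

\begin{proof}
  The class \(\St(y)\) equals \(y\,u^{a}\) modulo \(H^{>a}(F)[u]\).
  So if \(y\) runs through a homogeneous basis of \(H^{*}(F)\),
  the \(\St(y)\) form a basis of \(H[u^{-1}]\) over \(\Z_{2}[u^{\pm1}]\), and of \(R\) over \(\Z_{2}[u]\).
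  This gives the last claim.
  We also have \(L[u^{-1}]=H[u^{-1}]\).
  For large \(N\), therefore, \(u^{N}L\) is a graded submodule of \(R\) of full rank.
  Now apply the graded version of the theorem on elementary divisors.
\end{proof}

Let \(\epsilon=\sum_{i}w_{i}(F)\,u^{n-i}\in H\).
This polynomial is monic in \(u\), hence not a zero-divisor.
The projective bundle formula reads
\begin{equation}
  \label{eq:PTF}
  H^{*}(\PP(TF))=H/\epsilon H,
\end{equation}
where \(u\) becomes the first Stiefel--Whitney class of the tautological line bundle.

\begin{lemma}
  \label{lem:piece}
  Let \(M\) be a closed smooth \(C\)-manifold with fixed point set \(F\),
  together with an isomorphism between the normal bundle of \(F\) and \(TF\).
  Let \(\bar M\) be the quotient by \(C\) of the complement of an open invariant tubular neighbourhood of \(F\),
  so that \(\partial\bar M=\PP(TF)\).
  Let \(T_{M}\) and \(L_{M}\) be the kernel and the image of \(H_{C}^{*}(M)\to H\).
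  Then \(\epsilon H\subset L_{M}\), and the restriction \(H^{*}(\bar M)\to H^{*}(\partial\bar M)\)
  has image \(L_{M}/\epsilon H\) and kernel isomorphic to \(T_{M}\).
\end{lemma}

\begin{proof}
  Let \(\iota\colon F\hookrightarrow M\). The involution acts by \(-1\) on the normal bundle,
  whose equivariant Euler class is therefore \(\epsilon\).
  So \(\iota^{*}\iota_{*}\) is multiplication by \(\epsilon\).
  It follows that \(\epsilon H\subset L_{M}\), that \(\iota_{*}\) is injective and that \(T_{M}\cap\iota_{*}H=0\).
  The equivariant Gysin sequence of \(\iota\) now gives
  \begin{equation}
    H^{*}(\bar M)=H_{C}^{*}(M\setminus F)=H_{C}^{*}(M)/\iota_{*}H.
  \end{equation}
  The same argument applied to the tubular neighbourhood yields~\eqref{eq:PTF}.
  By naturality, restriction to the boundary is the map \(H_{C}^{*}(M)/\iota_{*}H\to H/\epsilon H\) induced by \(\iota^{*}\).
  Its image is \(L_{M}/\epsilon H\), and its kernel is \((T_{M}\oplus\iota_{*}H)/\iota_{*}H\).
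\end{proof}

We will apply this twice.
For \(M=X\), multiplication by \(\sqrt{-1}\) identifies \(TF\) with the normal bundle,
and we have \(T_{M}=T\) and \(L_{M}=L\).
For \(M=F\times F\) with the involution exchanging the factors,
we use Steenrod's description of \(H_{C}^{*}(M)\), see~\cite[Ch.~VII]{SE}.
If \(y_{1},\dots,y_{f}\) is a homogeneous basis of \(H^{*}(F)\),
then the transfers of the \(y_{i}\otimes y_{j}\) with \(i<j\) form a \(\Z_{2}\)-basis of the torsion submodule.
The external squares of the \(y_{i}\) span a free complement, and they restrict to the classes \(\St(y_{i})\)
on the diagonal. Thus
\begin{equation}
  \label{eq:FxF}
  L_{F\times F}=R\qquad\text{and}\qquad P_{T_{F\times F}}(t)=\frac{P_{F}(t)^{2}-P_{F}(t^{2})}{2}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:betti}]
  We start from the decomposition of the real locus introduced by Kharlamov--R\u asdeaconu,
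  see~\cite[Sec.~3.1]{KR4}.
  Let \(E\subset X^{[2]}\) be the divisor of non-reduced subschemes.
  It is the complex projectivization of \(TX\), and \(E^{\tau}=\PP(TF)\).
  In local coordinates defined over \(\R\), a point \(\{x+v,x-v\}\) of \(X^{[2]}\) near \(E\)
  is described by \(x\), the line \(\ell=\C v\) and the element \(s=v\otimes v\in\ell^{\otimes2}\);
  the divisor \(E\) is given by \(s=0\).
  Such a point is real if \(x\), \(\ell\) and \(s\) are.
  It is a pair of conjugate points for \(s<0\) and a pair of real points for \(s>0\).

  Hence the real locus of \(X^{[2]}\) is obtained by gluing the manifolds \(\bar M\)
  for \(M=X\) and \(M=F\times F\) along the identity of \(\PP(TF)\).
  By Lemma~\ref{lem:piece} and~\eqref{eq:FxF}, the Mayer--Vietoris map
  \begin{equation}
    H^{*}(\bar X)\oplus H^{*}(\overline{F\times F})\to H/\epsilon H
  \end{equation}
  has cokernel \(H/(L+R)\), and its kernel is isomorphic as a graded vector space to
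  \(T\oplus T_{F\times F}\oplus(L\cap R)/\epsilon H\).
  The cohomology of the real locus is the sum of this kernel and of the cokernel, the latter shifted up by one degree.

  The modules \(H\), \(\epsilon H\), \(L+R\) and \(L\cap R\) are free with generators in degrees
  \(a_{i}\), \(a_{i}+n\), \(\min(p_{i},2a_{i})\) and \(\max(p_{i},2a_{i})\), respectively.
  This gives the Poincar\'e polynomial. The \(i\)-th term of the sum has the value \(n-|m_{i}|\) at \(t=1\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deficiency}\,\eqref{d:square}]
  Write \(b=b(X)=f\).
  Totaro~\cite{Totaro} has shown that \(X^{[2]}\) has no \(2\)-torsion if \(X\) has none,
  so its Betti sum can be computed over \(\Q\).
  Since \(X^{[2]}=\Bl_{\Delta}(X\times X)/S_{2}\), its rational cohomology is the sum
  of the graded symmetric square of \(H^{*}(X;\Q)\) and \(n-1\) shifted copies of \(H^{*}(X;\Q)\). Therefore
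  \begin{equation}
    b(X^{[2]})=\binom{b}{2}+nb-\dim H^{\mathrm{odd}}(X).
  \end{equation}
  As \(T=0\), the first equality follows from Proposition~\ref{prop:betti}.
  The vector space \(H^{*}(X)=L/uL\) has a basis in degrees \(p_{i}\), and \(p_{i}\equiv m_{i}\) modulo \(2\).
  So \(\dim H^{\mathrm{odd}}(X)\) is the number of odd exponents, which gives the second equality.
\end{proof}

\begin{lemma}
  \label{lem:duality}
  Let \(\lambda\) be the level of \(X\). For \(j\ge0\) one has \(u^{j}R\subset L\) if and only if \(\lambda\le j\).
  Both \(\lambda\) and \(-\lambda\) occur among the exponents.
\end{lemma}

\begin{proof}
  By Poincar\'e--Lefschetz duality, the image of the cohomology of a compact manifold in that of its boundary
  is its own annihilator under the intersection pairing.
  By Lemma~\ref{lem:piece}, this applies to \(L/\epsilon H\) and \(R/\epsilon H\).
  Each of the inclusions \(u^{j}R\subset L\) and \(u^{j}L\subset R\) is therefore equivalent to
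  \begin{equation}
    \bigl\langle u^{j}xr,[\PP(TF)]\bigr\rangle=0\qquad\text{for all \(x\in L\) and \(r\in R\).}
  \end{equation}
  The first inclusion says that \(m_{i}\le j\) for all \(i\), and the second that \(m_{i}\ge-j\) for all \(i\).
  Both claims follow.
\end{proof}

We now compare different resolutions.
Let \(Y\) and \(Z\) be projective real varieties.
We call a linear map \(H^{*}(Z)\to H^{*}(Y)\) \emph{real}
if it takes restrictions of equivariant classes to restrictions of equivariant classes.
Pull-backs along real morphisms have this property,
and so do push-forwards along real morphisms between smooth projective varieties.

\begin{lemma}
  \label{lem:span}
  If \(H^{*}(Y)\) is spanned by the images of finitely many real maps \(H^{*}(Z_{\alpha})\to H^{*}(Y)\),
  then \(\delta(Y)\le\sum_{\alpha}\delta(Z_{\alpha})\).
\end{lemma}

\begin{proof}
  The sum of these maps induces a surjection between the cokernels appearing in~\eqref{eq:coker}.
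\end{proof}

The formulas for the Betti numbers of products, projective bundles and blow-ups
hold for real and complex loci alike, compare~\cite[Sec.~3]{Fu}.
Hence products and projectivized real vector bundles preserve maximality,
and blowing up a smooth maximal centre does not change the deficiency of a smooth projective variety.

To verify the hypothesis of Lemma~\ref{lem:span} we decompose the diagonal, in the spirit of Bloch--Srinivas.
The correspondences we use add and remove points, as in the classical splittings
of the homology of symmetric products due to Steenrod and Dold.
We need two facts from intersection theory~\cite[\S\S8.1, 16.1, 19.2]{Fulton}.
Let \(Y\) be a connected smooth projective variety of dimension \(d\).

\begin{enumerate}
\item[(A)] Let \(W\) be projective and \(W^{\circ}\subset W\) a smooth irreducible open subset.
  Let \(V\) and \(V'\) be connected smooth projective varieties with \(\dim V=\dim W^{\circ}\) and \(\dim V'=d\),
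  equipped with morphisms
  \begin{equation*}
    Y\xleftarrow{\;q'\;}V'\xrightarrow{\;\psi'\;}W^{\circ}\subset W\xleftarrow{\;\psi\;}V\xrightarrow{\;q\;}Y.
  \end{equation*}
  Write \(\psi'_{*}\) for the composition \(H^{*}(V')\to H_{c}^{*}(W^{\circ})\to H^{*}(W)\).
  Then \(q_{*}\psi^{*}\psi'_{*}q'^{*}\) is induced by an algebraic \(d\)-cycle on \(Y\times Y\),
  namely by the push-forward of the refined intersection class on \(V'\times_{W}V\).
  Wherever \(\psi\) is \'etale, this class is the fundamental class of the fibre product.
\item[(B)] If \(Z\subset Y\) is a smooth closed subvariety, then the endomorphism of \(H^{*}(Y)\)
  induced by a cycle on \(Y\times Z\) factors through the push-forward \(H^{*}(Z)\to H^{*}(Y)\).
\end{enumerate}

Let \(Q=X^{\Gamma}\), and let \(Q^{\circ}\subset Q\) be the open subset
given by the tuples in which no point of \(X\) occurs more than three times.
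Let \(W\) be a projective real variety, possibly reducible.
We call a real morphism \(\pi\colon W\to Q\) a \emph{partial resolution}
if \(W^{\circ}=\pi^{-1}(Q^{\circ})\) is smooth, irreducible and birational to \(Q^{\circ}\) via \(\pi\).
Every resolution is a partial resolution.
So is the Hilbert--Chow morphism from the reduced Hilbert scheme \(X^{[k]}\) to \(\SP{X}{k}\):
over \(Q^{\circ}\), the Hilbert scheme is locally a product of Hilbert schemes of at most three points,
and these are smooth and irreducible.

\begin{proposition}
  \label{prop:domination}
  Let \(n\ge2\), let \(\Gamma\subset S_{k}\) contain a transposition,
  and let \(\pi\colon W\to X^{\Gamma}\) be a partial resolution.
  Then \(\delta(W)\ge\delta(X)\). If \(X\) is maximal, then \(\delta(W)\ge\delta(X^{[2]})\).
\end{proposition}

\begin{proof}
  We may assume \((1\,2)\in\Gamma\). Let \(j\in\{1,2\}\) and \(Y=X^{[j]}\).
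  Let \(\Gamma_{j}\subset\Gamma\) be the subgroup fixing each of \(1,\dots,j\), and set \(S=X^{k-j}/\Gamma_{j}\).
  Concatenation of tuples defines a surjective real morphism
  \begin{equation}
    \phi\colon Y\times S\to\SP{X}{j}\times S\to Q,
  \end{equation}
  which is \'etale at tuples of \(k\) distinct points.
  Resolve the closure of the graph of the rational map \(\pi^{-1}\phi\) over \(\R\).
  This gives a smooth projective real variety \(V\), a real birational morphism \(\beta\colon V\to Y\times S\)
  and a real morphism \(\psi\colon V\to W\) with \(\pi\psi=\phi\beta\).
  Let \(q\colon V\to Y\) be the first component of \(\beta\). The map
  \begin{equation}
    g=q_{*}\psi^{*}\colon H^{*}(W)\to H^{*}(Y)
  \end{equation}
  is real.

  Choose a dense Zariski open subset \(U\subset Y\times S\) consisting of tuples of distinct points
  such that \(\beta\) is an isomorphism over \(U\) and \(\pi\) is an isomorphism over \(\phi(U)\).
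  As \(X\) is smooth and \(F\ne\emptyset\), the real points are Zariski dense in \(X\).
  We can therefore find distinct points \(x_{j+1},\dots,x_{k}\in F\) whose class \(s\in S\) has the following property:
  the fibre \(V'\) of \(V\to S\) over \(s\) is smooth, and \(V'\cap\beta^{-1}(U)\) is dense in it.
  Let \(q'\) and \(\psi'\) be the restrictions of \(q\) and \(\psi\) to \(V'\).
  Then \(q'\) is birational, and \(\psi'(V')\subset W^{\circ}\) because the \(x_{i}\) are distinct.

  By~(A), the map \(g\,\psi'_{*}q'^{*}\) is induced by a cycle \(\gamma\) on \(Y\times Y\).
  Write \(|\xi|\) for the \(0\)-cycle of \(\xi\in Y\). Every point \((\xi,\eta)\) in the support of \(\gamma\) satisfies
  \begin{equation}
    |\eta|\le|\xi|+x_{j+1}+\dots+x_{k}.
  \end{equation}
  Hence \(\eta\) contains some \(x_{i}\), or else \(|\eta|=|\xi|\).
  In the latter case \(\eta=\xi\), unless \(j=2\) and \(\eta\in E\).
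  Let \(Z_{i}\subset Y\) be the locus of subschemes containing \(x_{i}\).
  It is a real point for \(j=1\) and isomorphic over \(\R\) to \(\Bl_{x_{i}}X\) for \(j=2\).
  We have shown that \(\gamma\) is a multiple of the diagonal
  plus cycles on the \(Y\times Z_{i}\) and, if \(j=2\), on \(Y\times E\).

  The diagonal occurs with coefficient one.
  To see this, let \((\xi,s)\in U\) and suppose \(\phi(\xi,s')=\phi(\xi,s)\).
  Represent both points by \(k\)-tuples with the same first \(j\) entries.
  The entries being distinct, an element of \(\Gamma\) relating the two tuples lies in \(\Gamma_{j}\), whence \(s'=s\).
  So exactly one point of \(V'\times_{W}V\) lies over \((\xi,\xi)\), and \(\psi\) is \'etale there.

  By~(B) we conclude that \(H^{*}(Y)\) is spanned by the image of \(g\)
  and the push-forwards from the \(Z_{i}\) and, if \(j=2\), from \(E\).
  For \(j=1\) the \(Z_{i}\) are maximal. For \(j=2\) the \(Z_{i}\) and \(E\) are maximal provided that \(X\) is.
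  Both claims now follow from Lemma~\ref{lem:span}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deficiency}\,\eqref{d:cube} and~\eqref{d:res}]
  Part~\eqref{d:res} is contained in Proposition~\ref{prop:domination}.

  For part~\eqref{d:cube}, set \(Y=X\times X^{[2]}\), so that \(\delta(Y)=b(X)\,\delta(X^{[2]})\).
  The universal subscheme \(\ZZ\subset Y\) is isomorphic to \(\Bl_{\Delta}(X\times X)\), hence smooth and maximal.
  Let \(q\colon V\to Y\) be the blow-up along \(\ZZ\). Then \(\delta(V)=\delta(Y)\).
  The variety \(V\) is the nested Hilbert scheme \(X^{[2,3]}\),
  and it comes with a real morphism \(\psi\colon V\to X^{[3]}\) of degree \(3\).
  Since the degree is odd, \(\psi_{*}\) is surjective, and \(\delta(X^{[3]})\le\delta(Y)\) by Lemma~\ref{lem:span}.
  This half of the argument follows Fu~\cite{Fu}.

  For the opposite inequality we apply~(A) with \(V'=V\) and \(W^{\circ}=W=X^{[3]}\).
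  The resulting cycle is supported on pairs of points of \(Y\) with the same image in \(\SP{X}{3}\).
  Consider one of its components. If the image of its generic point in \(\SP{X}{3}\) has a multiple point,
  then the component lies in \(Y\times(X\times E)\) or in \(Y\times\ZZ\).
  Otherwise it is either the diagonal, which has coefficient one,
  or the closure \(D\) of the set of pairs
  \begin{equation}
    \bigl((x,\{y,z\}),\,(y,\{x,z\})\bigr)
  \end{equation}
  with \(x\), \(y\), \(z\) distinct.

  Let \(X[3]\) be the Fulton--MacPherson space~\cite{FM}.
  It is obtained from \(X^{3}\) by blowing up first the small diagonal
  and then three disjoint copies of \(\Bl_{\Delta}(X\times X)\), so it is maximal.
  It maps to \(\Bl_{\Delta}(X\times X)\) for each pair of indices.
  Hence there is a real birational morphism \((q_{1},q_{2})\colon X[3]\to D\), and \(D\) induces the map \(q_{2*}q_{1}^{*}\).

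  Altogether, \(H^{*}(Y)\) is spanned by the images of real maps from the cohomology
  of \(X^{[3]}\) and of the M-varieties \(X\times E\), \(\ZZ\) and \(X[3]\).
  Therefore \(\delta(Y)\le\delta(X^{[3]})\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Each of the first four conditions provides a maximal partial resolution.
  By Proposition~\ref{prop:domination}, it therefore implies that \(X\), and then \(X^{[2]}\), is maximal.
  Conversely, \eqref{c:square} trivially implies \eqref{c:hilb} and~\eqref{c:res},
  and it implies~\eqref{c:cube} by Theorem~\ref{thm:deficiency}\,\eqref{d:cube}.

  Now let \(X\) be maximal and without \(2\)-torsion.
  By Theorem~\ref{thm:deficiency}\,\eqref{d:square}, \(X^{[2]}\) is maximal if and only if \(X\) has level at most one.
  According to Lemma~\ref{lem:duality}, this is equivalent to \(uR\subset L\), which is condition~\eqref{c:level}.
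\end{proof}

The corollaries depend on a relation between the exponents and the action of \(\tau\) on rational cohomology.
For \(c\in\Z_{2}\), let \(R_{c}\subset R\) be the \(\Z_{2}[u]\)-span of the \(\St(y)\) with \(\deg y\equiv c\) modulo \(2\).

\begin{lemma}
  \label{lem:signs}
  Let \(X\) be maximal and without \(2\)-torsion. The basis~\eqref{eq:basis} can be chosen with \(r_{i}\in R_{a_{i}}\) for all \(i\).
  Then the eigenvalue \((-1)^{d+1}\) of \(\tau^{*}\) on \(H^{2d}(X;\Q)\) has multiplicity
  \begin{equation*}
    \#\{\,i\mid p_{i}=2d,\ m_{i}\equiv2\bmod4\,\}.
  \end{equation*}
\end{lemma}

\begin{proof}
  Extend \(\Sq^{1}\) to a derivation of \(H[u^{-1}]\).
  From \(\Sq^{1}\Sq^{i}=(i+1)\Sq^{i+1}\) and \(\Sq^{1}u=u^{2}\) one gets
  \begin{equation}
    \label{eq:Sq1}
    \Sq^{1}\bigl(u^{j}\St(y)\bigr)=(j+a)\,u^{j+1}\St(y)
  \end{equation}
  for \(y\in H^{a}(F)\) and \(j\in\Z\).
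  In degree \(p\), the operator \(u^{-1}\Sq^{1}\) thus acts on \(R_{c}[u^{-1}]\) as the scalar \(p+c\).
  Because \(X\) has no \(2\)-torsion, \(\Sq^{1}\) vanishes on \(H^{*}(X)=L/uL\), so that \(u^{-1}\Sq^{1}\) preserves \(L\).
  Consequently, \(L\) is the direct sum of its intersections with \(R_{0}[u^{-1}]\) and \(R_{1}[u^{-1}]\).
  Choosing bases for the two summands separately proves the first claim.

  Set \(x_{i}=u^{m_{i}}r_{i}\in H_{C}^{p_{i}}(X)\) and \(s_{i}=a_{i}+m_{i}\).
  By~\eqref{eq:Sq1} we have \(\Sq^{1}x_{i}=s_{i}\,u\,x_{i}\).
  Let \(\Z_{4}(s)\) denote \(\Z/4\) with \(\tau\) acting by \((-1)^{s}\).
  The Bockstein of the extension \(\Z_{2}\to\Z_{4}(s)\to\Z_{2}\) is \(\Sq^{1}+s\,u\).
  Hence \(x_{i}\) lifts to \(H_{C}^{p_{i}}(X;\Z_{4}(s_{i}))\).
  The restriction of such a lift to \(H^{p_{i}}(X;\Z/4)\) is multiplied by \((-1)^{s_{i}}\) under \(\tau^{*}\).

  Let \(\Lambda\) be \(H^{p}(X;\Z)\) modulo torsion, so that \(H^{p}(X;\Z/4)=\Lambda/4\Lambda\).
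  The classes just constructed with \(p_{i}=p\) form a basis of this module, because they do so modulo \(2\).
  It follows that \((1-\tau^{*})/2\) is an idempotent endomorphism of \(\Lambda\).
  Its rank can be computed modulo \(2\) and equals the number of \(i\) with \(p_{i}=p\) and \(s_{i}\) odd.
  The eigenvalues of \(\tau^{*}\) on \(H^{p}(X;\Q)\) are therefore the \((-1)^{s_{i}}\) with \(p_{i}=p\).
  For \(p_{i}=2d\) we have \(s_{i}=d+m_{i}/2\), which gives the result.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hodge}]
  If \(X\) is not maximal, then neither is \(W\), by Proposition~\ref{prop:domination}. So let \(X\) be maximal.
  The complex linear extension of \(\tau^{*}\) exchanges \(H^{p,q}(X)\) and \(H^{q,p}(X)\).
  For \(p\ne q\), both eigenvalues thus have multiplicity \(h^{p,q}(X)\) on the sum of these two spaces.
  By Lemma~\ref{lem:signs}, at least \(h/2\) exponents are congruent to \(2\) modulo \(4\).
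  Theorem~\ref{thm:deficiency} now gives \(\delta(W)\ge\delta(X^{[2]})\ge h\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cases}]
  A maximal \(X\) has level zero if and only if it is a conjugation space.
  Indeed, if \(L=R\), then \(y\mapsto\St(y)\) induces a degree-doubling isomorphism \(H^{*}(F)\to L/uL=H^{*}(X)\)
  and a section of \(H_{C}^{*}(X)\to H^{*}(X)\), and these form a cohomology frame in the sense of~\cite{HHP}.
  Conversely, by~\cite{FP} the frame of a conjugation space restricts to the classes \(\St(y)\), whence \(L=R\).

  \eqref{e:even} If \(H^{\mathrm{odd}}(X)=0\), all exponents are even. So the level is at most one if and only if it is zero.

  \eqref{e:product} The factors of an M-variety are maximal.
  By the K\"unneth and Cartan formulas, the modules \(L\) and \(R\) of the product
  are the tensor products over \(\Z_{2}[u]\) of those of the factors.
  Hence the Laurent polynomial \(\sum_{i}z^{m_{i}}\) is multiplicative.
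  By Lemma~\ref{lem:duality}, the level is additive.

  \eqref{e:three} We use the basis from Lemma~\ref{lem:signs}.
  The unique index with \(p_{i}=0\) belongs to the class \(1=\St(1)\) and has \(a_{i}=0\).
  There is no index with \(p_{i}=1\) or \(p_{i}=5\).
  If the level is at most one, no other index can have \(a_{i}=0\), so \(F\) is connected.
  Moreover, \(\tau^{*}=-1\) on \(H^{2}(X;\Q)\) by Lemma~\ref{lem:signs}.

  Conversely, assume these two properties.
  As \(\tau\) reverses the orientation, Poincar\'e duality gives \(\tau^{*}=(-1)^{d}\) on \(H^{2d}(X;\Q)\) for all \(d\).
  So no exponent is congruent to \(2\) modulo \(4\).
  Since \(F\) is connected, an exponent \(m_{i}\ge2\) can then only occur for \((p_{i},a_{i})=(6,1)\).
  In this case the level is \(4\), and by Lemma~\ref{lem:duality} there is an index \(l\) with \(m_{l}=-4\).
  Necessarily \((p_{l},a_{l})=(2,3)\).
  Thus \(r_{l}=\St(y)+u^{4}\St(y')\) with \(0\ne y\in H^{3}(F)\) and \(y'\in H^{1}(F)\).
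  But then \(u^{-4}r_{l}=u^{-1}y+\St(y')\) does not lie in \(H\), contradicting \(L\subset H\).
  Hence all exponents are at most one, and so is the level.
\end{proof}

\begin{proof}[Proof of Example~\ref{ex:abelian}]
  For a curve we have \(\epsilon=u\) and therefore \(uR\subset\epsilon H\subset L\).
  A maximal elliptic curve has two odd and two even exponents, which must be \(1\), \(-1\), \(0\) and \(0\) by Lemma~\ref{lem:duality}.

  Let \(X\) be a maximal abelian variety, with a real point as origin.
  Since \(\tau\) acts trivially on \(H_{1}(X;\Z_{2})\), the lattice \(H_{1}(X;\Z)\)
  is the direct sum of its two eigenlattices, each of rank \(n\).
  So \(X\) is equivariantly homeomorphic to a product of \(n\) maximal elliptic curves, and
  \begin{equation}
    \sum_{i}z^{m_{i}}=(z+2+z^{-1})^{n}=\sum_{m}\binom{2n}{n+m}z^{m}.
  \end{equation}
  From \(m\binom{2n}{n+m}=n\binom{2n-1}{n+m-1}-n\binom{2n-1}{n+m}\)
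  we obtain \(\sum_{i}|m_{i}|=2n\binom{2n-1}{n}=n\binom{2n}{n}\).
  It remains to subtract \(\dim H^{\mathrm{odd}}(X)=2^{2n-1}\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conf}]
  We follow~\cite{Franz}, with exterior powers in place of \(\Gamma\)-products.
  For a simplicial set \(K\), let \(D(K)\subset\SP{K}{k}\) consist of the tuples with a repeated entry.
  The relative chains of this pair form the simplicial vector space \(\bigwedge^{k}\Z_{2}[K]\).

  Take for \(K\) a finite simplicial \(C\)-set realizing \(X\), and let \(K_{C}\) be its simplicial Borel construction.
  As \(X\) is maximal, \(K\to K_{C}\) is injective in homology.
  By Dold's results~\cite{Dold}, the map \(\Z_{2}[K]\to\Z_{2}[K_{C}]\) then has a left inverse up to homotopy,
  and so does its \(k\)-th exterior power. Hence the composition
  \begin{equation}
    \bigl(\SP{K}{k},D(K)\bigr)\to\bigl(\SP{K}{k}_{C},D(K)_{C}\bigr)\to\bigl(\SP{K_{C}}{k},D(K_{C})\bigr)
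  \end{equation}
  is injective in homology, where the second map sends \([e,[x_{1},\dots,x_{k}]]\) to \([[e,x_{1}],\dots,[e,x_{k}]]\).
  The first map is then injective in homology as well.
  By the relative form of~\eqref{eq:coker}, the compactly supported cohomologies
  of \(B_{k}(X)\) and \(B_{k}(X)^{\tau}\) have the same dimension.
  Both spaces are manifolds, so Poincar\'e duality finishes the proof.
\end{proof}

\end{document}
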